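\documentclass[a4paper,11pt,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Call}{\mathit{Call}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\hs}{\overline{\Sigma}^{*}}
\newcommand{\lesl}{\le_{\mathsf{sl}}}
\newcommand{\lsl}{<_{\mathsf{sl}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}

\title{Streaming Rewriting Games:\\ Short Proofs of the Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a context-free game, one player tries to rewrite a string into a regular target language by selecting symbols, which her opponent then replaces. A one-pass strategy makes these selections from left to right and without lookahead. Coester, Schwentick and Schuster proved a five-part theorem on the existence of dominant, weakly dominant and undominated one-pass strategies. Its central part says that prefix-free games admit regular weakly dominant strategies. This paper gives a short, self-contained proof of all five parts. Prefix-free games are handled by one well-founded induction and one minimal counterexample, and both results on dominant strategies come from a single explicit strategy.
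\end{abstract}

\section{Introduction}

A \emph{context-free game} is played on a string by Juliet and Romeo. Juliet may \emph{call} a symbol, and Romeo then replaces it by a word that the rules allow for this symbol. Her aim is to obtain a word of a regular target language. Muscholl, Schwentick and Segoufin~\cite{MSS06} proposed these games as a model for Active XML, where a document with embedded service calls has to be brought into a prescribed form~\cite{MAABN05}.

If the document arrives as a stream, Juliet must decide whether to call or to \emph{read} each symbol before she sees the next one. Such \emph{one-pass strategies} go back to Abiteboul, Milo and Benjelloun~\cite{AMB05}, who observed that there may be no best one. For instance, with the rule $a\to b$ and the target language $\{ac,bd\}$, the input $ac$ requires reading $a$ and the input $ad$ requires calling it. Hence no strategy is \emph{dominant}, that is, wins on every word that can be won. One can still ask for an \emph{undominated} strategy, whose winning set is maximal under inclusion, or for a \emph{weakly dominant} one, whose winning set is largest in the shortlex order.

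The main theorem of Coester, Schwentick and Schuster~\cite[Theorem~3.2]{CSS18} gives five conditions under which such strategies exist or can be chosen to be finite-state. It is restated below as Theorem~\ref{thm:main}.

\paragraph*{Contributions}
We prove the whole theorem, with unchanged hypotheses and conclusions. Beyond elementary facts on regular languages, we use only K\"onig's Lemma and the compactness of Cantor space. The proof compares with that of~\cite{CSS18} as follows.
\begin{itemize}
\item For \emph{prefix-free games}, the original proof makes strategies terminating, proves a parsing lemma for histories, and reduces to strategies of bounded depth. It then builds automata by induction on the depth. Each level uses an auxiliary product game and an online word problem for NFAs, which is solved by iterated pruning. We build the automata directly, by induction along the plays of an arbitrary strategy (Lemma~\ref{lem:routine}). The shortlex order is then needed only at the top level, where a minimal counterexample settles it.
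\item For \emph{finite target languages} and \emph{non-recursive games}, two separate arguments in~\cite{CSS18} remove conflicting decisions from a dominant strategy step by step, the second one by passing to a limit. We write down one strategy that works in both cases.
\item For \emph{unary games}, we need no normal form for strategies and no reduction to periodic targets, and one application of the pigeonhole principle replaces the inductive construction of an infinite play.
\item For games with the \emph{bounded depth property}, our argument is the original one, shortened by stating it in terms of compactness.
\end{itemize}

\paragraph*{Related work}
The paper~\cite{CSS18} builds on Coester's thesis~\cite{Coe15}. Our comparisons refer to its arXiv text, and we know of no later, different proof. We use none of its lemmas, but we keep several of its ideas. These are the greedy construction of the best winning set, automata that realise an effect $(p,a,S)$ and signal the end of their subgame, and a top-level automaton on sets of states whose transitions are chosen by shortlex maximisation. For unary games, the periodic closure of the target language, the skipping of initial calls and the idea of comparing densities also come from there. Describing a subgame by the states in which it may end is an older technique, known from pushdown games~\cite{Wal01} and from context-free games with full information~\cite{MSS06,BSSK13,HMM16}. The negative results and complexity bounds of~\cite{CSS18} are separate theorems and are not treated here.

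\section{Preliminaries}

The \emph{quotient} of a language $K$ by a word $u$ is $u^{-1}K=\{v\mid uv\in K\}$. A regular language has finitely many quotients.

\paragraph*{Context-free games}
A \emph{game} $G=(\Sigma,R,T)$ has a finite alphabet $\Sigma$, a minimal DFA $T=(Q,\Sigma,\delta,s,F)$ for the \emph{target language} $L(T)$, and rules $R$ that give each $a\in\Sigma$ a regular \emph{replacement language} $L_a\subseteq\Sigma^+$. Let $\Sigma_f=\{a\mid L_a\neq\emptyset\}$, and let $\overline\Sigma$ consist of $\Sigma$ and a new symbol $\widehat a$ for each $a\in\Sigma_f$.

A \emph{configuration} $(\alpha,u)$ consists of a \emph{history} $\alpha\in\hs$ and an \emph{unread string} $u\in\Sigma^*$. In $(\alpha,av)$, Juliet can \emph{read} the \emph{current symbol} $a$, which leads to $(\alpha a,v)$. If $a\in\Sigma_f$, she can instead \emph{call} it. Romeo then replies with some $x\in L_a$, which leads to $(\alpha\widehat a,xv)$. A \emph{play on} $w$ starts in $(\epsilon,w)$ and continues as long as the unread string is non-empty. We write $\natural\alpha$ for $\alpha$ with its hatted symbols deleted, and call $(\natural\alpha)u$ the \emph{current word}. Its length never decreases.

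We allow $T$ to start in any state. In a play \emph{from} $p$, the \emph{$T$-state} of $(\alpha,u)$ is $\delta^*(p,\natural\alpha)$. Juliet wins if the play is finite and ends in a $T$-state from $F$. If no starting state is mentioned, it is $s$.

The symbols of the input word have \emph{depth} $1$, and calling a symbol of depth $i$ produces symbols of depth $i+1$. The depth of a play is the supremum of the depths of its called symbols. Since replies are finite words, a play of finite depth is finite by K\"onig's Lemma.

\paragraph*{Strategies}
A (one-pass) \emph{strategy} is a map $\sigma\colon\hs\times\Sigma_f\to\{\Call,\Read\}$ that chooses Juliet's move from the history and the current symbol. Symbols outside $\Sigma_f$ are always read. We put $\sigma^\alpha(\beta,a)=\sigma(\alpha\beta,a)$. A strategy is \emph{regular} if $\{\alpha a\mid\sigma(\alpha,a)=\Call\}$ is a regular language. It is \emph{strongly regular} if its moves depend only on the $T$-state and the current symbol, so that it is described by redirecting some transitions of $T$ to a new state $\Call$.

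A strategy $\sigma$ \emph{wins on $w$ from $p$} if Juliet wins all its plays on $w$ from $p$. A language is \emph{winnable from $p$} if a single strategy wins on all of its words from $p$. Let $W(\sigma)$ be the set of words on which $\sigma$ wins from $s$.

Fix an order on $\Sigma$. The \emph{shortlex order} $\lesl$ compares words first by length and then lexicographically. For languages, $V\lsl W$ means that $V\neq W$ and that the first word on which they differ lies in $W$. This is a linear order that extends strict inclusion. A strategy $\sigma$ is
\begin{itemize}
\item \emph{dominant} if $W(\sigma')\subseteq W(\sigma)$ for all $\sigma'$,
\item \emph{weakly dominant} if $W(\sigma')\lesl W(\sigma)$ for all $\sigma'$, and
\item \emph{undominated} if $W(\sigma)\subsetneq W(\sigma')$ for no $\sigma'$.
\end{itemize}
Each of these properties implies the next. The following lemma expresses that Juliet has no lookahead.

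\begin{lemma}\label{lem:split}
Let $\sigma$ win on all words of $uK$ from $p$. If a play of $\sigma$ on $u$ from $p$ reaches $(\alpha,x)$ with $T$-state $q$, then $xK$ is winnable from $q$. If $K\neq\emptyset$, then all plays of $\sigma$ on $u$ are finite.
\end{lemma}
\begin{proof}
Let $v\in K$. Appending $v$ to every unread string turns a play of $\sigma$ on $u$ into an initial part of a play of $\sigma$ on $uv$, which must be finite and won. Its continuations from $(\alpha,xv)$ are the plays of $\sigma^\alpha$ on $xv$. So $\sigma^\alpha$ wins on $xv$ from $q$.
\end{proof}

\section{Existence of dominant and undominated strategies}

\begin{definition}
A game
\begin{itemize}
\item has the \emph{bounded depth property} if there are natural numbers $B_0,B_1,\dots$ such that, for every $\sigma$ and $k$, some strategy wins on each $w\in W(\sigma)$ with $|w|\le k$ by plays of depth at most $B_{|w|}$;
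\item is \emph{prefix-free} if no $L_a$ contains a word together with a proper prefix of it;
\item is \emph{non-recursive} if the graph with an edge from $a$ to every symbol occurring in a word of $L_a$ has no cycle;
\item is \emph{unary} if $|\Sigma|=1$.
\end{itemize}
\end{definition}

\begin{theorem}[Coester, Schwentick and Schuster~\cite{CSS18}]\label{thm:main}
Let $G$ be a game.
\begin{enumerate}[(a)]
\item If $G$ has the bounded depth property, it admits a weakly dominant strategy.
\item If $G$ is prefix-free, it admits a weakly dominant strategy that is regular.
\item If $L(T)$ is finite and $G$ admits a dominant strategy, it admits a dominant strategy that is strongly regular.
\item If $G$ is non-recursive and admits a dominant strategy, it admits a dominant strategy that is strongly regular.
\item If $G$ is unary, it admits an undominated strategy.
\end{enumerate}
\end{theorem}

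Parts (a) and (b) share a candidate for the winning set. Call a language \emph{winnable from} $P\subseteq Q$ if it is winnable from every $p\in P$, where the strategy may depend on $p$. Define $M_P$ greedily: go through all words in shortlex order, and keep a word if, together with the words kept so far, it forms a set that is winnable from $P$.

\begin{lemma}\label{lem:greedy}
Every finite subset of $M_P$ is winnable from $P$, and every language $K$ that is winnable from $P$ satisfies $K\lesl M_P$.
\end{lemma}
\begin{proof}
The first claim holds by construction. If the first word $w$ on which $K$ and $M_P$ differ were in $K$, then $w$ and the words kept before it would form a subset of $K$. So $w$ would have been kept, a contradiction.
\end{proof}

In particular, a strategy that wins on all of $M_{\{s\}}$ is weakly dominant.

\subsection{Games with the bounded depth property}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
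With the product topology, the strategies form a compact space. Let $C_w$ be the set of strategies that win on $w$ by plays of depth at most $B_{|w|}$. Since plays of finite depth are finite, a strategy outside $C_w$ has a play on $w$ that is finite and lost, or that calls a symbol of depth greater than $B_{|w|}$. Either event is witnessed by finitely many values of the strategy, so $C_w$ is closed.

By Lemma~\ref{lem:greedy} and the bounded depth property, any finitely many of the sets $C_w$ with $w\in M_{\{s\}}$ have a common element. By compactness they all do, and such an element is weakly dominant.
\end{proof}

\subsection{Prefix-free games}

Let $G$ be prefix-free. We first show that whatever a strategy achieves on a single symbol can be achieved with finite memory. Then we choose among these possibilities greedily.

\paragraph*{Routines}
A \emph{controller} is a deterministic finite automaton with output that, in every round, receives the current symbol and outputs Juliet's move. Wherever we leave it unspecified, it reads. Its inputs so far are the symbols of the history with their hats removed, so it defines a regular strategy.

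A \emph{$(p,a,S)$-routine} is a controller with an \emph{exit state} such that each of its plays on the one-letter word $a$ from $p$ is finite, ends in a $T$-state from $S$, and enters the exit state with its last move and not earlier. We write $P\xrightarrow{a}S$ if there is a $(p,a,S)$-routine for every $p\in P$. Reading $a$ and exiting shows that $P\xrightarrow{a}Q$ always holds.

Routines can be chained. Let $\calB$ be a DFA over $\Sigma$, possibly with missing transitions, whose states $r$ carry labels $S_r\subseteq Q$ such that
\begin{equation}\label{eq:label}
S_r\xrightarrow{b}S_{r'}\qquad\text{for every transition $(r,b,r')$ of $\calB$.}
\end{equation}
The controller that \emph{follows} $\calB$ keeps track of the $T$-state $q$ and of a state $r$ of $\calB$, initially with $q\in S_r$. On the current symbol $b$ it looks up the transition $(r,b,r')$, runs a fixed $(q,b,S_{r'})$-routine until it exits, and replaces $r$ by $r'$. The new $T$-state lies in $S_{r'}$, so the procedure can be repeated. It uses finitely many routines, one at a time, and hence finite memory.

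Suppose that $\calB$ has a run on the input word. Then the controller completes the $i$th transition of this run exactly when the subplay on the $i$th input symbol ends. So the play is finite, and its last $T$-state lies in the label of the last state of the run.

\begin{lemma}\label{lem:routine}
If all plays of $\sigma$ on $a$ are finite, and those from $p$ end in $S$, then there is a $(p,a,S)$-routine.
\end{lemma}
\begin{proof}
Say that $(\sigma^\alpha,b)$ is \emph{below} $(\sigma,a)$ if some play of $\sigma$ on $a$ reaches a configuration $(\alpha,bv)$ with $\alpha\neq\epsilon$. If $(\sigma,a)$ has only finite plays, then so does every pair below it. Moreover, no infinite descending chain starts at $(\sigma,a)$, since its steps would concatenate to an infinite play of $\sigma$ on $a$. By well-founded induction, we may thus assume the lemma, for all $p$ and $S$, for the pairs below $(\sigma,a)$.

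If $\sigma$ reads $a$, the routine reads $a$ and exits. Suppose that $\sigma$ calls $a$. Let $\calB$ be the DFA whose states are the non-empty quotients of $L_a$, with transitions $(r,b,b^{-1}r)$. Label each state $r$ with
\[
S_r=\{q\mid \text{some play of $\sigma^{\widehat a}$ from $p$, on some $u$ with $u^{-1}L_a=r$, ends in $q$}\}.
\]
Then $p\in S_{L_a}$ and $S_{\{\epsilon\}}\subseteq S$.

To verify~\eqref{eq:label}, take a transition $(r,b,r')$ and a state $q\in S_r$, witnessed by a play on $u$ with final history $\beta$. Pick $v\in r'$. Romeo can answer the call of $a$ by $ubv$, so some play of $\sigma$ on $a$ reaches $(\widehat a\beta,bv)$. Hence $(\sigma^{\widehat a\beta},b)$ is below $(\sigma,a)$. The plays of $\sigma^{\widehat a\beta}$ on $b$ from $q$ extend the witnessing play on $u$ to plays on $ub$, so they end in $S_{r'}$. By induction there is a $(q,b,S_{r'})$-routine, as required.

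The routine for $(p,a,S)$ calls $a$, follows $\calB$ from the state $L_a$, and exits on reaching the state $\{\epsilon\}$. As $L_a$ is prefix-free, $u^{-1}L_a=\{\epsilon\}$ holds if and only if $u\in L_a$. So the routine exits exactly when Romeo's reply has been processed, and the $T$-state then lies in $S_{\{\epsilon\}}\subseteq S$.
\end{proof}

\paragraph*{The greedy automaton}
Let $\calD$ be the DFA whose states are the sets $P\subseteq Q$, with $P$ accepting if $P\subseteq F$. As the $a$-successor of $P$ we choose, among the sets $S$ with $P\xrightarrow{a}S$, one for which $M_S$ is $\lesl$-largest. Let $N_P$ be the language that $\calD$ accepts from $P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Label each state of $\calD$ with itself, so that~\eqref{eq:label} holds. For every $p\in P$, following $\calD$ from $P$ is a regular strategy that wins on $N_P$ from $p$. It therefore suffices to show that $N_P=M_P$ for all $P$. Lemma~\ref{lem:greedy} already gives $N_P\lesl M_P$.

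Suppose that $N_P$ and $M_P$ differ on a word $w$, and choose $w$ to be $\lesl$-least over all $P$. Then $w\in M_P\setminus N_P$. Since $\epsilon\in M_P$ implies $P\subseteq F$ and thus $\epsilon\in N_P$, we can write $w=av$. Let $P'$ be the $a$-successor of $P$, let
\[
K=\{u\mid u\lesl v\text{ and }au\in M_P\},
\]
and let $S$ be the set of all states from which $K$ is winnable. Note that $v\in K$.

From each $p\in P$, some strategy wins on the finite set $aK\subseteq M_P$. By Lemma~\ref{lem:split}, its plays on $a$ from $p$ are finite and end in $S$. Lemma~\ref{lem:routine} yields $P\xrightarrow{a}S$. By Lemma~\ref{lem:greedy} and the choice of $P'$,
\[
K\lesl M_S\lesl M_{P'}.
\]
On the other hand, for all $u\lesl v$, the minimality of $w$ gives
\[
u\in M_{P'}\iff u\in N_{P'}\iff au\in N_P.
\]
For $u\lsl v$, the last condition is equivalent to $au\in M_P$, again by minimality, and hence to $u\in K$. For $u=v$ it is false. So $K$ and $M_{P'}$ first differ on $v$, and $M_{P'}\lsl K$. This is a contradiction.
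\end{proof}

\subsection{Games with finite target language and non-recursive games}

Let $G$ be any game. For $q\in Q$, let $D_q$ be the set of words $w$ such that $\{w\}$ is winnable from $q$. Call $q$ \emph{good} if the whole of $D_q$ is winnable from $q$. A strategy is dominant if and only if it wins on $D_s$, so such a strategy exists if and only if $s$ is good. We define a strongly regular strategy $\sigma_*$ by one rule:
\begin{quote}
In $T$-state $q$, read $a\in\Sigma_f$ if $a^{-1}D_q$ is winnable from $\delta(q,a)$, and call it otherwise.
\end{quote}

\begin{lemma}\label{lem:safe}
Let $q$ be good, $a\in\Sigma$, $q'=\delta(q,a)$ and $K=a^{-1}D_q$.
\begin{enumerate}[(i)]
\item If $\sigma_*$ reads $a$ in $q$, then $D_{q'}=K$ and $q'$ is good.
\item If $\sigma_*$ calls $a$ in $q$, then $xK\subseteq D_q$ for all $x\in L_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ win on $D_q\supseteq aK$ from $q$. If $\sigma$ reads $a$, then $K$ is winnable from $q'$ by Lemma~\ref{lem:split}.

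In case~(i), $K$ is thus winnable from $q'$, whether or not $a\in\Sigma_f$. Hence $K\subseteq D_{q'}$. Conversely, if $v\in D_{q'}$, then Juliet can win on $av$ from $q$ by first reading $a$, so $v\in K$.

In case~(ii), $K$ is not winnable from $q'$, so $\sigma$ calls $a$. By Lemma~\ref{lem:split}, each $xK$ with $x\in L_a$ is winnable from $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(c) and (d)]
Let $s$ be good, and consider a play of $\sigma_*$ on a word from $D_s$. By Lemma~\ref{lem:safe}, throughout the play the $T$-state $q$ is good and the unread string lies in $D_q$. Since $\epsilon\in D_q$ means $q\in F$, Juliet wins provided that the play is finite. In a non-recursive game, every play has depth at most $|\Sigma|$ and is finite. This proves~(d).

For~(c), let $L(T)$ be finite and suppose that the play is infinite. The current word can always be rewritten into a target word, so its length is bounded. From some point on, therefore, Juliet only calls and all replies have length $1$. The $T$-state $q$ is then fixed, and the called symbols $a_1,a_2,\dots$ satisfy $a_{i+1}\in L_{a_i}$. By Lemma~\ref{lem:safe}~(ii),
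\[
\emptyset\neq a_1^{-1}D_q\subseteq a_2^{-1}D_q\subseteq\cdots.
\]
As $\Sigma$ is finite, after dropping an initial part we may assume that all these sets equal one set $K$.

Let $\sigma$ win on $D_q\supseteq a_1K$ from $q$. In its play on $a_1$ from $q$, let Romeo reply $a_2,a_3,\dots$. By Lemma~\ref{lem:split}, this play ends with $\sigma$ reading some $a_j$, and $K=a_j^{-1}D_q$ is winnable from $\delta(q,a_j)$. But then $\sigma_*$ reads $a_j$ in $q$, a contradiction.
\end{proof}

\subsection{Unary games}

Let $\Sigma=\{a\}$ and identify $a^n$ with $n$. If $|L_a|\le1$, the game is prefix-free and part~(b) applies. So assume that a call allows Romeo to lengthen the current word by $d$ or by $d+k$, where $d\ge0$ and $k\ge1$. He may have other replies as well.

Juliet always sees the same symbol, so a strategy amounts to an infinite sequence of moves. A play ends as soon as the number of reads equals the length of the current word, and it is won if this length is in $L(T)$. Let $\sigma_0$ be the strategy that always reads.

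Choose $t$ and $m\ge1$ such that $L(T)$ is $m$-periodic from $t$ on. Let $X\subseteq\mathbb Z_m$ be the set of residues of its elements $n\ge t$. Put $Z=X+\{0,k,\dots,(m-1)k\}$, and let $H$ be the set of natural numbers with residue in $Z$. Since $Z+k=Z$, the set $H$ is a union of residue classes modulo $k$. It contains every element $n\ge t$ of $L(T)$.

\begin{lemma}\label{lem:cover}
If $\sigma_0$ is not undominated, then some strategy wins on all sufficiently large $n\in H$.
\end{lemma}
\begin{proof}
Say that a strategy \emph{covers} $Y\subseteq\mathbb Z_m$ if it wins on all sufficiently large numbers with residue in $Y$. Let $\sigma$ cover $Y$ and make its first call after $r$ reads, and obtain $\sigma'$ by deleting this call. On an input $n>r$, Romeo can answer the call by adding any $e\in\{d,d+k\}$. The continuations are then those of $\sigma'$ on $n+e$ after $r$ reads. Hence $\sigma'$ covers $Y+\{d,d+k\}$.

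Now let $W(\sigma_0)\subsetneq W(\sigma)$. Then $\sigma$ covers $X$ and contains a call. Deleting its first $c$ calls gives a strategy that covers $X+cd+\{0,k,\dots,ck\}$. If $\sigma$ has at least $m$ calls, take $c=m$, for which this set is $Z$.

Otherwise, deleting all $c\ge1$ calls leaves $\sigma_0$, which covers only subsets of $X$. So $X+cd$ and $X+cd+k$ are contained in $X$, and equal to $X$ by counting. Thus $X+k=X$, and $\sigma_0$ covers $Z=X$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $N\ge t$. A strategy that wins on all $n\ge N$ in $H$ wins on no $n\ge N$ outside $H$.
\end{lemma}
\begin{proof}
Suppose that it also wins on some $n\ge N$ with $n\notin H$. On this input, let Romeo always add $d+k$. The play ends after some number $c$ of calls, with a length $\ell=n+c(d+k)$ that lies in $L(T)$ and hence in $H$. In particular $c\ge1$.

Now take an input $n+j\in H$ with $0<j<k$. Let Romeo add $d+k$ in the first $c-1$ calls and $d$ in the $c$th. Until the $c$th call, the current word is longer than in the first play, so this call is reached. Afterwards its length is $\ell-k+j<\ell$, so the play ends before any further call. Therefore $\ell-k+j$, which is at least $t$, lies in $L(T)$ and hence in $H$.

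Modulo $k$, we have $\ell\equiv n+cd$ and $\ell-k+j\equiv(n+j)+cd$. So adding $cd$ maps the residue classes that make up $H$, together with the additional class of $n$, injectively into the classes that make up $H$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(e)]
If $\sigma_0$ is undominated, we are done. Otherwise, by Lemma~\ref{lem:cover}, there is an $N\ge t$ for which some strategy wins on $\{n\in H\mid n\ge N\}$. By Lemma~\ref{lem:count}, the winning sets of all such strategies differ only below $N$. So one of these sets is maximal under inclusion, and a strategy with this winning set is undominated.
\end{proof}

\section{Conclusion and open questions}

The proofs show where the hypotheses of Theorem~\ref{thm:main} are needed. Prefix-freeness is used only to tell a routine when to exit. The strategy $\sigma_*$ wins all its finite plays on $D_s$ in every game with a dominant strategy, and the hypotheses of (c) and (d) serve only to exclude infinite plays. Some such hypothesis is necessary: in the game of~\cite{CSS18} with the rule $a\to aa$ and the target language $\{a^n\mid n\ge2\}$, a dominant strategy exists, but $\sigma_*$ calls forever.

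Our arguments are existence proofs, and we make no claim about the cost of computing the strategies. They also do not answer the question, raised in~\cite{CSS18}, whether an undominated strategy exists in every game.

\end{document}
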